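\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\R}{\mathbb{R}}
\newenvironment{proof}{\noindent\emph{Proof.}\hspace{3mm}}{\hspace*{\fill}$\square$\par\medskip}

\title{Steady free surface flow due to a sink on the flat bottom:\\
the exact range of Froude numbers and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The steady plane potential flow of a heavy ideal fluid into a point sink on a horizontal bottom
is studied. The flow is uniform at infinity and has no stagnation points. It is proven that such
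a flow exists if and only if the Froude number satisfies $\Fr\ge 1$, and that it is then unique.
Neither the uniqueness nor the non-existence requires symmetry, monotonicity, absence of overturning,
or any rate of decay. In the whole range $\Fr\ge1$, the free boundary is a symmetric graph with a cusp
over the sink, monotone and analytic on both sides of the cusp. It approaches its limiting level
exponentially if $\Fr>1$, and like $4/(3x^2)$ if $\Fr=1$.
\end{abstract}

\section{Introduction}\label{sec1}

We consider a layer of a heavy ideal incompressible fluid which is drained through a point sink
in a horizontal bottom. The flow is plane, steady and potential. Let $z=x+iy$, let the bottom
$\varGamma_0$ be the real axis, and let the sink be at the origin $O$. The fluid fills a domain $D$
bounded by $\varGamma_0$ and by an unknown free boundary $\varGamma$. Far from the sink, on either side,
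the layer has depth $h$ and moves towards the sink with speed $V$. If $g$ is the acceleration
of gravity, the only dimensionless parameter is the Froude number $\Fr=V/\sqrt{gh}$. We also write
$$
\alpha=\frac{\Fr^2}{2},\qquad \mu=\frac1{\Fr^2}=\frac1{2\alpha}.
$$
Take $h$ and $V$ as units. The complex velocity $v=v_x-iv_y$ is holomorphic in $D$, the vector
$(v_x,v_y)$ is tangent to $\varGamma$ and to $\varGamma_0\setminus\{O\}$, and
\begin{gather}
\label{1.1}
v(z)+\frac{2}{\pi z}\to0\quad\text{as}\quad z\to0,
\\
\label{1.2}
v(z)\to\mp1\quad\text{as}\quad x\to\pm\infty,
\\
\label{1.3}
|v|^2=1+2\mu(1-y)\quad\text{on}\quad\varGamma.
\end{gather}
The last relation is the Bernoulli equation. We deal with flows without stagnation points, that is,
$v$ is continuous and different from zero in $\overline D\setminus\{O\}$. The two incoming streams
then meet at a cusp of $\varGamma$. Flows with a stagnation point on the free boundary, and flows
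with waves at infinity, are not considered.

Vanden-Broeck and Keller \cite{VBK} computed cusped flows numerically and, for a sink on a horizontal
bottom, found them for all $\Fr\ge1$. For a sink raised above the bottom, they also found a waveless
solution with $\Fr<1$; see \cite{HVB} for further computations. Thus, the absence of subcritical solutions
cannot be expected to follow from the behaviour at infinity alone.

The rigorous theory is due to Mestnikova and Starovoitov \cite{MS}. Assuming that the flow is
symmetric, they reduced the problem to an equation $\zeta=\varPhi(\zeta)$ in $L^2(0,\pi/2)$, which we
recall in Section~\ref{sec2.3}. Non-negative solutions of this equation correspond to free boundaries that descend
monotonically to the cusp. They proved that
\begin{itemize}
\item a non-negative solution exists if $\alpha\ge\frac2\pi\big(1+\frac1{3\sqrt\pi}\big)$, i.e., for $\Fr$ above approximately $1.23$;
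\item its free boundary does not overturn, so that it does describe a flow, if $\alpha>5/\sqrt8$, i.e., for $\Fr$ above approximately $1.88$;
\item it is the only non-negative solution in $L^2$ if $\alpha>8/\pi$, i.e., for $\Fr$ above approximately $2.26$.
\end{itemize}
Titova \cite{T1,T2} carried this approach over to a bottom with a triangular ledge or depression,
again for Froude numbers above a certain value. We know of no work that improves the three bounds for the flat bottom.

In this paper, all three conditions are replaced by $\Fr\ge1$, and this condition is shown to be
necessary. Moreover, the uniqueness and the non-existence are established among all flows without
stagnation points. Symmetry and monotonicity become conclusions rather than hypotheses.
The full range cannot be reached in the space used in \cite{MS}: we show that the solution
belongs to $L^2$ exactly when $\Fr^2>4/\pi$.

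Our main tool is a family of positive harmonic functions built from the flux of momentum.
It is modelled on the flow force flux function with which Kozlov, Lokharu and Wheeler \cite{KLW}
excluded subcritical solitary waves. The identity it gives on the free boundary is an analogue of
Babenko's equation written with a non-negative quadratic term, as in Toland's work on Stokes waves \cite{To}.
The results of these papers do not apply here, because the sink gives the momentum flux a pole, and
everything depends on the coefficient of this pole. The key new step is a lower bound for that coefficient,
which we extract from the presence of the cusp. We also use three classical ideas: truncation of the
singular weight in a Nekrasov type equation \cite{AT,MS}, comparison with a uniform stream at a crest \cite{KN},
and comparison of two flows by dilation, as in the method of Lavrentiev and Serrin \cite{S}.

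Section~\ref{sec2} contains the precise notion of a solution, two identities satisfied by every solution,
and the operator equation. In Section~\ref{sec3}, we prove the non-existence for $\Fr<1$ (Theorem~\ref{t-non})
and the existence for $\Fr\ge1$ (Theorem~\ref{t-ex}), and then arrive at the main result, Theorem~\ref{t-main}.
Section~\ref{sec4} describes the free boundary (Theorem~\ref{t-form}) and its behaviour at infinity
(Theorems~\ref{t-exp} and~\ref{t-crit}). Some formulas for harmonic functions in a strip are collected in Appendix.

\section{The problem in the unit disk and in a strip}\label{sec2}

\subsection{The formulation in the unit disk}\label{sec2.1}

We use the variables of \cite[Section~2]{MS}, but do not assume symmetry. Let $z=G(t)$ map the upper half
of the unit disk conformally onto $D$ so that $t=0$ goes to $O$ and $t=\pm1$ go to $x=\pm\infty$.
The stream function is constant on $\varGamma$ and on each half of the bottom, and each stream carries a unit flux.
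Hence, up to a constant, the complex potential is $\frac2\pi\log\frac{t^2-1}{2t}$. Define $E$ by
\begin{equation}\label{2.1}
v\big(G(t)\big)=-\frac1{t\,E(t)}
\end{equation}
and continue it to the whole disk by reflection. In the notation of \cite{MS}, $E=\frac\pi2e^{i\varOmega}$. Then
\begin{equation}\label{2.2}
G'(t)=\frac2\pi\,\frac{1+t^2}{1-t^2}\,E(t),\qquad G(0)=0.
\end{equation}
Condition \eqref{1.2} means that $E(\pm1)=1$. By \eqref{2.1} and \eqref{2.2}, the left-hand side of \eqref{1.1}
tends to $E'(0)/(2E(0)^2)$. Thus, every flow described in Section~\ref{sec1} gives a solution in the following sense.

\begin{definition}\label{def}
A \emph{solution} is a function $E$ that is holomorphic in the unit disk, continuous and different from zero
in the closed disk, real on $[-1,1]$, and such that $E(\pm1)=1$, $E'(0)=0$ and
\begin{equation}\label{2.3}
|E(e^{i\sigma})|^{-2}=1+2\mu\big(1-\Im G(e^{i\sigma})\big),\qquad \sigma\in(0,\pi),
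\end{equation}
where $G$ is defined by \eqref{2.2}.
\end{definition}

The mapping $G$ is not required to be one-to-one; this will be proven. We write
$$
E(e^{i\sigma})=q^{-1}e^{i\theta},\qquad \eta=\sigma+\theta,\qquad \sigma\in[0,\pi],
$$
with continuous $q>0$ and $\theta$, where $\theta=0$ at $\sigma=0$. Then $q$ is the speed on the free boundary, and $\eta$ is its inclination angle:
\begin{equation}\label{2.4}
\frac{d}{d\sigma}G(e^{i\sigma})=-\frac{2}{\pi q}\,e^{i\eta}\cot\sigma .
\end{equation}
If $E(t)$ is a solution, so is its mirror image $E(-t)$.

\subsection{Two identities in a strip}\label{sec2.2}

\noindent\emph{The functions $Z$ and $W$.}\\
The substitution $t=\tanh(\pi\omega/4)$, $\omega=r+i\rho$, maps the strip $S=\{0<\rho<1\}$ onto the upper half-disk,
and $(1+t^2)/(2t)=\coth(\pi\omega/2)$. The point $r+i$ goes to $e^{i\sigma}$, where
$$
\cos\sigma=\tanh\frac{\pi r}2 .
$$
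We regard quantities on the free boundary as functions of $r\in\R$ or of $\sigma$, as convenient.
The cusp corresponds to $r=0$. For a solution $E$, put
\begin{equation}\label{2.5}
A=\frac2{E(0)},\qquad Z=\frac{dz}{d\omega}=\frac{1+t^2}{2}\,E,\qquad
W=\frac{1+t^2}{2t^2E}-A\Big(\frac{1-t^2}{2t}\Big)^2 .
\end{equation}
Notice that $A>0$. The first term in $W$ is $v^2\,dz/d\omega$. Since $E'(0)=0$, the second term removes its pole.
Therefore, $Z$ and $W$ are holomorphic in $S$, bounded and continuous in $\overline S$, and tend to $1$ uniformly as $r\to\pm\infty$.
On the upper side of the strip,
\begin{equation}\label{2.6}
Z=q^{-1}e^{i\eta}\cos\sigma,\qquad W=q\,e^{-i\eta}\cos\sigma+A\sin^2\sigma .
\end{equation}
On the lower side, for $r>0$,
\begin{equation}\label{2.7}
Z=\frac\chi b,\qquad W=\chi b-A(\chi^2-1),\qquad\text{where}\quad \chi=\coth\frac{\pi r}2,\quad b=\frac1{tE(t)} .
\end{equation}
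Here $b>0$ is the speed on the bottom. It tends to $+\infty$ as $r\to0$ and to $1$ as $r\to\infty$.

\medskip\noindent\emph{The harmonic functions $\hat y$ and $\hat U$.}\\
Let $\hat y=\Im\int_0^\omega Z\,d\omega=\Im G$ and $\hat U=\Im\int_0^\omega W\,d\omega$. These functions are bounded and harmonic in $S$,
belong to $C^1(\overline S)$, vanish for $\rho=0$, and satisfy
\begin{equation}\label{2.8}
\partial_\rho\hat y+i\,\partial_r\hat y=Z,\qquad \partial_\rho\hat U+i\,\partial_r\hat U=W .
\end{equation}
Their traces for $\rho=1$ are
\begin{equation}\label{2.9}
y(r)=\int_0^1\Re Z(r+i\rho)\,d\rho,\qquad U(r)=\int_0^1\Re W(r+i\rho)\,d\rho,
\end{equation}
and both tend to $1$ as $r\to\pm\infty$. Up to this point, \eqref{2.3} has not been used.
By \eqref{2.6} and \eqref{2.8}, $dy/dr=q^{-1}\sin\eta\cos\sigma$ and $dU/dr=-q^2\,dy/dr$. Together with \eqref{2.3}, this gives
\begin{equation}\label{2.10}
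q^2=1+2\mu(1-y),\qquad \frac{d(q^3)}{dr}=-3\mu\sin\eta\,\cos\sigma,\qquad U=2-y+\mu(1-y)^2 .
\end{equation}

For $c>0$, let $\ell(c)=1-(c^2-1)/(2\mu)$, so that $y=\ell(q)$, and let
\begin{equation}\label{2.11}
M(c)=2+\mu\big(1-\ell(c)^2\big),\qquad N(c)=2c-M(c)=(c-1)^2\Big(\frac{(c+1)^2}{4\mu}-1\Big).
\end{equation}
We also need the kernels
$$
k_0(s)=\frac{\pi}{4\cosh^2(\pi s/2)},\qquad k_1(s)=\frac{\pi}{4\sinh^2(\pi s/2)} .
$$

\begin{lemma}\label{l-id}
Every solution satisfies the identities
\begin{align}
\label{2.12}
(\chi-1)\big(A(\chi+1)-2b\big)+I&=N(b),\qquad r>0,
\\
\label{2.13}
2q\cos\sigma\cos\eta+A\sin^2\sigma+J&=M(q),\qquad r\in\R,
\end{align}
where
$$
I(r)=\mu\int_\R k_0(s)\big(y(r+s)-\ell(b(r))\big)^2ds,\qquad
J(r)=\mu\int_\R k_1(s)\big(y(r+s)-y(r)\big)^2ds .
$$
\end{lemma}
\begin{proof}
For a constant $c>0$, consider the bounded harmonic function $P_c=\hat U+c^2\hat y-M(c)\rho$.
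It vanishes for $\rho=0$ and, by \eqref{2.10}, equals $\mu\big(y-\ell(c)\big)^2$ for $\rho=1$.
Besides, $\partial_\rho P_c=\Re(W+c^2Z)-M(c)$. Fix $r$. Formula \eqref{A.1} of Appendix with $c=b(r)$
and \eqref{2.7} give \eqref{2.12}. If $c=q(r)$, then $P_c(r+s+i)=O(s^2)$, so that \eqref{A.2} applies.
Together with \eqref{2.6}, it gives \eqref{2.13}.
\end{proof}

\subsection{The operator equation}\label{sec2.3}

The equation introduced in \cite{MS} for symmetric flows is
\begin{equation}\label{2.14}
\zeta=\varPhi(\zeta),\qquad
\varPhi(\zeta)(\sigma)=\frac{6\mu}{\pi}\,\frac{\sin\big(\sigma+\frac13(H\zeta)(\sigma)\big)\cot\sigma}{\exp\int_0^\sigma\zeta\,ds},
\qquad \sigma\in(0,\pi/2),
\end{equation}
where
$$
(Hf)(\sigma)=\frac1\pi\int_0^{\pi/2}\log\Big|\frac{\tan s+\tan\sigma}{\tan s-\tan\sigma}\Big|\,f(s)\,ds .
$$
We write $L^p$ for $L^p(0,\pi/2)$ and study \eqref{2.14} in $L^1$. The kernel of $H$ is positive and symmetric.
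We use two facts from \cite[Section~3.2]{MS}: $H$ is bounded from $L^2$ to $C^{1/2}[0,\pi/2]$, and
$H(\sin2j\sigma)=(2j)^{-1}\sin2j\sigma$ for $j\in\mathbb N$. In the variable $a=\log\tan\sigma\in\R$,
the operator $H$ is a convolution:
\begin{equation}\label{2.15}
Hf=k*(f\sin\sigma\cos\sigma),\qquad
k(a)=\frac1\pi\log\coth\frac{|a|}2=\frac2\pi\sum_{j=1,3,5,\dots}\frac{e^{-j|a|}}{j}.
\end{equation}

\begin{lemma}\label{l-H}
Let $|f|\le C\cot\sigma$. Then $Hf$ is a bounded and uniformly continuous function of $a$, with a modulus
of continuity depending only on $C$, and
\begin{equation}\label{2.16}
\int_0^{\pi/2}Hf\,\sin2j\sigma\,d\sigma=\frac1{2j}\int_0^{\pi/2}f\,\sin2j\sigma\,d\sigma,\qquad j\in\mathbb N .
\end{equation}
If, in addition, $f\in L^1$, then $Hf$ tends to zero at both ends of $(0,\pi/2)$. Finally,
\begin{equation}\label{2.17}
H(\cot\sigma)=\frac\pi2-\sigma,\qquad \sigma\in(0,\pi/2).
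\end{equation}
\end{lemma}
\begin{proof}
The kernel $k$ belongs to $L^1(\R)\cap L^2(\R)$ and $|f\sin\sigma\cos\sigma|\le C$. This gives the first assertion,
and \eqref{2.16} follows by Fubini's theorem. Since $d\sigma=\sin\sigma\cos\sigma\,da$, for $f\in L^1$ the bounded function
$f\sin\sigma\cos\sigma$ is integrable with respect to $a$. Thus $Hf$ is the convolution of two functions from $L^2(\R)$
and vanishes as $a\to\pm\infty$. Lastly, $\int_0^{\pi/2}\cot\sigma\sin2j\sigma\,d\sigma=\pi/2$. Hence the integrals of both sides of \eqref{2.17}
against $\sin2j\sigma$ are equal to $\pi/(4j)$ for all $j$.
\end{proof}

\begin{lemma}\label{l-op}
Let $\zeta\in L^1$ satisfy \eqref{2.14}. Then there is an even solution $E$ such that
$$
q^3=\exp\int_0^\sigma\zeta\,ds,\qquad \theta=\frac13H\zeta\qquad\text{for}\quad\sigma\in(0,\pi/2).
$$
\end{lemma}
\begin{proof}
Define $q$ and $\theta$ by these formulas. Equation \eqref{2.14} shows that $|\zeta|\le C\cot\sigma$.
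By Lemma~\ref{l-H}, the even $\pi$-periodic extension of $q$ and the odd $\pi$-periodic extension of $\theta$ are continuous.
Integration by parts in \eqref{2.16} gives
$$
\int_0^{\pi/2}\theta\sin2j\sigma\,d\sigma=-\int_0^{\pi/2}\log q\,\cos2j\sigma\,d\sigma .
$$
So the continuous function $-\log q+i\theta$ has a Fourier series $\sum_{j\ge0}c_je^{2ij\sigma}$ with real $c_j$.
The function $E(t)=\exp\sum_{j\ge0} c_jt^{2j}$ therefore has all the properties in Definition~\ref{def}, except possibly \eqref{2.3}.
By \eqref{2.4} and \eqref{2.14}, $q^2+2\mu y$ is constant on $(0,\pi/2)$. By \eqref{2.9}, it tends to $1+2\mu$ as $\sigma\to0$.
This and the symmetry give \eqref{2.3}.
\end{proof}

\section{Solvability and uniqueness}\label{sec3}

In Sections~\ref{sec3.1} and~\ref{sec3.2}, $E$ is an arbitrary solution, and $y_0$, $q_0$ are the values of $y$, $q$ at the cusp.
From now on, $c$ and $C$ denote positive constants which may depend on the solution.

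\subsection{Estimates at the cusp and non-existence for $\Fr<1$}\label{sec3.1}

Let $\xi(r)=\frac2\pi\log\cosh\frac{\pi r}2$. Then $d\xi/dr=\cos\sigma$ and $\sin^2\sigma=e^{-\pi\xi}$. By \eqref{2.10},
\begin{equation}\label{3.1}
\Big|\frac{d(q^3)}{dr}\Big|\le3\mu\,\Big|\frac{d\xi}{dr}\Big|\le3\mu .
\end{equation}
Any positive numbers $q$ and $\tilde q$ satisfy $|\tilde q^2-q^2|\le|\tilde q^3-q^3|/q$. Therefore, \eqref{3.1} and the first relation in \eqref{2.10} imply
\begin{equation}\label{3.2}
|y(s)-y_0|\le\frac{3\,\xi(s)}{2q_0},\qquad |y(r+s)-y(r)|\le\frac{3|s|}{2q(r)},\qquad r,s\in\R .
\end{equation}

\begin{lemma}\label{l-cusp}
For every $\mu>0$, every solution satisfies
$$
q_0y_0<\frac23,\qquad q_0>1,\qquad A\ge\frac\pi3\,q_0>1 .
$$
\end{lemma}
\begin{proof}
We have $Z=0$ at $\omega=i$ and $Z=1/A$ at $\omega=0$. Since $\xi(s)\le\pi s^2/4$, both \eqref{A.2} and \eqref{A.1}
can be applied to $\hat y$ at $r=0$. They give
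\begin{equation}\label{3.3}
y_0=\int_\R k_1\,(y-y_0)\,ds,\qquad \frac1A=\int_\R k_0\,y\,ds=\int_\R(k_0+k_1)(y-y_0)\,ds .
\end{equation}
By \eqref{3.2} and \eqref{A.3},
$$
q_0y_0\le\frac{3\log2}{\pi}<\frac23,\qquad \frac1A\le\frac{3}{\pi q_0}.
$$
It remains to prove that $q_0>1$, that is, $y_0<1$. Suppose that $y_0\ge1$. Then $q_0<2/3$ and
$$
y_0^2=\Big(1+\frac{1-q_0^2}{2\mu}\Big)^2\ge\frac{2(1-q_0^2)}{\mu}>\frac1\mu .
$$
On the other hand, $y-y_0=(q_0^2-q^2)/(2\mu)\le q_0^2/(2\mu)$ and $k_1(s)\le1/(\pi s^2)$. Hence, by \eqref{3.2} and \eqref{3.3},
$$
y_0\le\int_\R\min\Big\{\frac{3\pi s^2}{8q_0},\frac{q_0^2}{2\mu}\Big\}\frac{ds}{\pi s^2}=\Big(\frac{3q_0}{\pi\mu}\Big)^{1/2}<\mu^{-1/2}.
$$
The two estimates contradict each other.
\end{proof}

\begin{theorem}\label{t-non}
If $\Fr<1$, there are no solutions.
\end{theorem}
\begin{proof}
Let $E$ be a solution. As $r\to\infty$, the factor $A(\chi+1)-2b$ in \eqref{2.12} tends to $2(A-1)$, which is positive
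by Lemma~\ref{l-cusp}. Since $I\ge0$ and $\chi-1\ge2e^{-\pi r}$, we find that
\begin{equation}\label{3.4}
N(b)\ge I+c\,e^{-\pi r}>0\qquad\text{for large }r .
\end{equation}
By \eqref{2.11}, $(b+1)^2>4\mu$ for these $r$. Since $b\to1$, it follows that $\mu\le1$.
\end{proof}

\subsection{The free boundary does not rise above its limiting level}\label{sec3.2}

We now know that $\mu\le1$. We show that a crest above the level $y=1$ would be followed by a trough below this level,
and that such a trough is incompatible with \eqref{2.13}.

\begin{lemma}\label{l-tail}
There are arbitrarily large $r$ such that $y(r)<1$.
\end{lemma}
\begin{proof}
Since $A>1$ and $N(1)=0$, identity \eqref{2.12} shows that $b(r)\ne1$ for all $r>0$. As $b\to+\infty$ for $r\to0$, we have $b>1$.
Then \eqref{3.4} and \eqref{2.11} give $b-1\ge c\,e^{-\pi r/2}$ for large $r$.
Suppose that $y(r)\ge1$ for all large $r$. Since $y$ is bounded and $k_0(s)\le\pi e^{-\pi|s|}$, formula \eqref{A.1} yields $Z(r)\ge1-Ce^{-\pi r}$.
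Hence $b=\chi/Z\le1+Ce^{-\pi r}$ for large $r$, which is a contradiction.
\end{proof}

\begin{lemma}\label{l-extr}
We have $y>-1$ on $\R$. If $\sup y>1$, then $q^3<\mu$ at some point.
\end{lemma}
\begin{proof}
Let $y$ attain a positive global maximum or a negative global minimum at $r_1$. By the maximum principle,
$\hat y-y(r_1)\rho$ is non-positive in $S$ in the first case and non-negative in the second. It vanishes at $r_1+i$.
In both cases, $|y(r_1)|\le|\partial_\rho\hat y(r_1+i)|$, and \eqref{2.6} gives $|y|\,q\le1$ at $r_1$.
At a negative minimum $q>1$, and so $y>-1$. At a maximum greater than $1$, we have $q<1$ and
$$
0\ge yq-1=(1-q)\Big(\frac{q(1+q)}{2\mu}-1\Big).
$$
Hence $q^3<q(1+q)/2\le\mu$. The extrema in question are attained because $y\to1$ at infinity.
\end{proof}

\begin{lemma}\label{l-below}
Every solution satisfies $y\le1$ on $\R$.
\end{lemma}
\begin{proof}
Suppose the contrary. By Lemma~\ref{l-extr}, $q(r_1)^3<\mu\le1$ for some $r_1$. Since $q_0>1$, we have $r_1\ne0$. Passing
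to the mirror image if necessary, we assume that $r_1>0$. By Lemma~\ref{l-tail}, the function $q$ attains its maximum over $[r_1,\infty)$
at a point $r_2>r_1$, and $q(r_2)>1$. In the rest of the proof, $q$, $y$, $\sigma$, $\eta$, $\xi$ and $J$ are taken at $r_2$.
By \eqref{2.10}, $\sin\eta=0$. Put $\delta=q_0-1>0$.

\smallskip\noindent\emph{Step~1. The point $r_2$ is far from the cusp.}
Integrating \eqref{3.1} over $(0,r_1)$ and over $(r_1,r_2)$, we obtain
$$
3\xi\ge\frac{q_0^3+q^3-2q(r_1)^3}{\mu}>\frac{q_0^3+1}{\mu}-2 .
$$
We claim that $(q_0^3+1)/\mu>3.8$. This is clear if $q_0\ge3/2$. By Lemma~\ref{l-cusp},
\begin{equation}\label{3.5}
\frac1\mu=\frac{2(1-y_0)}{q_0^2-1}>\frac{2(q_0-2/3)}{q_0(q_0^2-1)} .
\end{equation}
Hence, for $q_0<3/2$,
$$
\frac{q_0^3+1}{\mu}>2\Big(q_0-\frac23\Big)\Big(1+\frac1{q_0\delta}\Big)
=\frac23+2\delta+\frac2{3\delta}+\frac4{3q_0}\ge\frac23+\frac4{\sqrt3}+\frac89>3.8 .
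$$
Thus $3\xi>1.8$, and therefore
\begin{equation}\label{3.6}
\sin^2\sigma=e^{-\pi\xi}<e^{-1.8}<\frac16,\qquad \frac2{1+\cos\sigma}<\frac{2}{1+\sqrt{5/6}}<1.046<\frac\pi3 .
\end{equation}

\smallskip\noindent\emph{Step~2. The case $\cos\eta=1$.}
By \eqref{2.13}, \eqref{3.6} and Lemma~\ref{l-cusp},
$$
N(q)\le2q(1-\cos\sigma)-A\sin^2\sigma=\Big(\frac{2q}{1+\cos\sigma}-A\Big)\sin^2\sigma\le\frac\pi3\,(q-q_0)\sin^2\sigma .
$$
At the same time, $N(q)\ge(q-1)^2(q/\mu-1)>0$. Hence $q>q_0$. Since $(q-1)^2\ge4\delta(q-q_0)$, we conclude that
\begin{equation}\label{3.7}
\delta\Big(\frac{q_0}\mu-1\Big)\le\frac\pi{72}<\frac1{16}.
\end{equation}
The left-hand side is at least $\delta^2$, so $\delta<1/4$. But then the equality in \eqref{3.5} and the bound $y_0<2/3$ give
$$
\delta\Big(\frac{q_0}\mu-1\Big)=\frac{2q_0(1-y_0)}{q_0+1}-\delta>\frac13-\frac14=\frac1{12},
$$
which contradicts \eqref{3.7}.

\smallskip\noindent\emph{Step~3. The case $\cos\eta=-1$.}
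By Lemma~\ref{l-extr}, $-1<y<1$, so that $M(q)=2+\mu(1-y^2)>2$. By \eqref{3.2} and \eqref{A.3}, $J\le3\mu/(2q^2)<3/2$.
Hence \eqref{2.13} gives $A\sin^2\sigma>1/2$, and $A>3$ by \eqref{3.6}. However, \eqref{2.13} at $r=0$ shows that $A\le M(q_0)\le2+\mu\le3$.
This contradiction completes the proof.
\end{proof}

\subsection{Existence for $\Fr\ge1$}\label{sec3.3}

As in \cite{MS}, we truncate the cotangent and apply the Schauder theorem. The estimates in $L^2$ are replaced by a pointwise bound and
a bound in $L^1$, both of which come from \eqref{2.17}.

\begin{theorem}\label{t-ex}
If $0<\mu\le1$, equation \eqref{2.14} has a positive solution $\zeta\in L^1$ such that $\eta=\sigma+\frac13H\zeta$ satisfies
\begin{equation}\label{3.8}
\sigma\le\eta(\sigma)\le\sigma+\frac{2\mu}\pi\Big(\frac\pi2-\sigma\Big)<\frac\pi2,\qquad \sigma\in(0,\pi/2).
\end{equation}
\end{theorem}
\begin{proof}
In this proof, all functions depend on $\sigma$. Let $\mathcal K$ be the closed convex set of all $\eta\in C[0,\pi/2]$ with $\sigma\le\eta\le\pi/2$.
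For $n\in\mathbb N$ and $\eta\in\mathcal K$, define
$$
q^3(\sigma)=1+\frac{6\mu}\pi\int_0^\sigma\sin\eta(s)\,\min\{n,\cot s\}\,ds,\qquad f=\frac{q'}q,\qquad T_n\eta=\sigma+Hf .
$$
Then $0\le f\le\frac{2\mu}\pi\min\{n,\cot\sigma\}$. By \eqref{2.17}, $T_n\eta$ satisfies \eqref{3.8}.
The mapping $\eta\mapsto f$ is continuous from $\mathcal K$ into a bounded subset of $L^2$, and $H:L^2\to C[0,\pi/2]$ is compact.
So $T_n$ maps $\mathcal K$ into itself and has a fixed point $\eta_n$. Let $q_n$ and $f_n$ be the corresponding functions.

For $\delta\in(0,\pi/2]$, put $g_\delta=H(\mathbf 1_{(0,\delta)}\cot\sigma)$. By \eqref{2.17}, $0\le g_\delta\le\pi/2$, and $g_\delta\to0$
pointwise as $\delta\to0$. Since $\sin\eta_n\le\sigma+Hf_n$ and the kernel of $H$ is symmetric,
$$
q_n^3(\delta)-1\le\frac6\pi\Big(\delta+\int_0^{\pi/2}f_n\,g_\delta\,d\sigma\Big).
$$
As $\int_0^\varepsilon f_n\,d\sigma=\log q_n(\varepsilon)$, it follows that for every $\varepsilon\in(0,\pi/2]$
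\begin{equation}\label{3.9}
q_n^3(\delta)-1\le\frac{6\delta}\pi+3\log q_n(\varepsilon)+\frac6\pi\int_\varepsilon^{\pi/2}g_\delta\cot\sigma\,d\sigma .
\end{equation}
For $\delta=\varepsilon=\pi/2$, this reads $q_n^3\le4+3\log q_n$ at $\sigma=\pi/2$. Hence $1\le q_n\le2$ everywhere.

By Lemma~\ref{l-H} and the bound $0\le q_n'\le2\cot\sigma$, we may assume that $\eta_n\to\eta$ and $q_n\to q$ locally uniformly in $(0,\pi/2)$. Then,
also locally uniformly,
$$
f_n\to f=\frac{2\mu}\pi\,q^{-3}\sin\eta\,\cot\sigma .
$$
Hence $f=q'/q$, and $f\in L^1$ because $f\ge0$ and $1\le q\le2$. Since $f_n\le\cot\sigma$, dominated convergence and \eqref{2.17} give $\eta=\sigma+Hf$.
Estimate \eqref{3.8} is preserved in the limit, and it shows that $f>0$.

It remains to exclude concentration of $f_n$ at $\sigma=0$. The monotone function $q$ has a limit $Q\ge1$ as $\sigma\to0$.
In \eqref{3.9}, let first $n\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$. We obtain $Q^3-1\le\log Q^3$, which is possible only for $Q=1$.
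Thus $q=\exp\int_0^\sigma f\,ds$, and $\zeta=3f$ satisfies \eqref{2.14}.
\end{proof}

A solution $E$ obtained from Theorem~\ref{t-ex} and Lemma~\ref{l-op} will be called \emph{monotone}.
It satisfies $\eta(\pi-\sigma)=\pi-\eta(\sigma)$. By \eqref{3.8} and \eqref{2.6}, $\Re Z>0$ on the unit circle except at $t=\pm i$.
The maximum principle, \eqref{2.9} and the inequality $q>1$ now show that a monotone solution has the properties
\begin{equation}\label{3.10}
\Re Z>0\quad\text{in}\quad\overline S\setminus\{i\},\qquad\quad \cos\sigma\cos\eta\ge0\quad\text{and}\quad0<y<1\quad\text{for}\quad r\in\R .
\end{equation}

\subsection{Uniqueness}\label{sec3.4}

We compare an arbitrary solution with a monotone one, first by means of $\hat y$ and then by means of $\hat U$.
Quantities related to the monotone solution carry an asterisk.

\begin{lemma}\label{l-comp}
Let $0<\mu_*\le\mu\le1$. If $E$ is a solution with parameter $\mu$ and $E_*$ is a monotone solution with parameter $\mu_*$,
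then $y(r)\le y_*(r)$ for all $r$.
\end{lemma}
\begin{proof}
Suppose that $\lambda=\sup(y/y_*)>1$. Since $y/y_*\to1$ at infinity, the supremum is attained at some $r$.
The bounded harmonic function $\lambda\hat y_*-\hat y$ is positive in $S$ and vanishes at $r+i$.
By the Hopf lemma, \eqref{2.8} and \eqref{3.10}, at this point
$$
\Re Z>\lambda\Re Z_*\ge0,\qquad \Im Z=\lambda\Im Z_* .
$$
Hence $|Z|>\lambda|Z_*|$. By \eqref{2.6}, this means that $\cos\sigma\ne0$ and $q_*>\lambda q$. As $y=\lambda y_*$, we get $y_*q_*>yq$.
However, $0<y_*<y\le1$ by Lemma~\ref{l-below}, and the function $s^2\big(1+2\mu_*(1-s)\big)$ increases on $[0,1]$ because $\mu_*\le1$. Therefore,
$$
y^2q^2\ge y^2\big(1+2\mu_*(1-y)\big)\ge y_*^2\big(1+2\mu_*(1-y_*)\big)=y_*^2q_*^2,
$$
which is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t-main}
The problem has no solution if $\Fr<1$ and exactly one solution if $\Fr\ge1$. This solution is symmetric and monotone, and it satisfies \eqref{3.8}.
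In particular, equation \eqref{2.14} is solvable in $L^1$ if and only if $\alpha\ge1/2$, and then its solution is unique in the whole of $L^1$ and positive.
\end{theorem}
\begin{proof}
In view of Theorems~\ref{t-non} and~\ref{t-ex} and Lemma~\ref{l-op}, it suffices to show that any solution $E$ coincides with a monotone solution $E_*$
having the same $\mu\le1$. By Lemma~\ref{l-comp}, $y\le y_*<1$. Consider $q$ and $U$ as functions of $y\le1$ given by \eqref{2.10}.
They are positive, $dU/dy=-q^2$, and
$$
\frac{d}{dy}\log\frac Uq=\frac\mu{q^2}-\frac{q^2}U\le0,
$$
since $\mu U=\mu+\mu(1-y)+\mu^2(1-y)^2\le\big(1+2\mu(1-y)\big)^2=q^4$. Consequently,
\begin{equation}\label{3.11}
\frac q{q_*}\le\frac U{U_*}\le\lambda\quad\text{on }\R,\qquad\text{where}\quad\lambda=\sup\frac U{U_*}.
\end{equation}
The mean value theorem for $\log|E|$ gives $\log(A/2)=\frac1\pi\int_0^\pi\log q\,d\sigma$. Hence $A\le\lambda A_*$.

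Suppose that $\lambda>1$. Then the supremum is attained at some $r$, and the Hopf lemma for $\lambda\hat U_*-\hat U$ shows that
$\Re W>\lambda\Re W_*$ and $\Im W=\lambda\Im W_*$ at $r+i$. By \eqref{2.6}, \eqref{3.10} and the inequality $A\le\lambda A_*$, we obtain
$$
q\cos\sigma\cos\eta>\lambda q_*\cos\sigma\cos\eta_*\ge0,\qquad q\cos\sigma\sin\eta=\lambda q_*\cos\sigma\sin\eta_* .
$$
Squaring and adding, we find that $q>\lambda q_*$, contrary to \eqref{3.11}. Thus $U\le U_*$, that is, $y\ge y_*$.
So $y=y_*$, whence $\hat y=\hat y_*$ in $S$, $Z=Z_*$ and $E=E_*$.
\end{proof}

\section{The flow in the physical plane}\label{sec4}

In this section, $\Fr\ge1$, and $E$ and $\zeta$ are the solutions given by Theorem~\ref{t-main}.

\subsection{Shape and smoothness of the free boundary}\label{sec4.1}

As in \cite{MS}, analyticity is obtained from the following theorem of Lewy \cite{L}. Let $u_1$ and $u_2$ be conjugate harmonic functions
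on one side of a straight segment, of class $C^1$ up to the segment. If the normal derivative of $u_1$ on the segment is an analytic function of the
tangential coordinate and of $u_1$ and $u_2$, then $u_1$ and $u_2$ extend analytically across the segment.

\begin{theorem}\label{t-form}
For every $\Fr\ge1$, the mapping $G$ is one-to-one, and \eqref{2.1} defines a flow that solves the problem of Section~\ref{sec1} in a domain
$D=\{0<y<Y(x)\}$. The function $Y$ is even and continuous. For $x>0$, it is analytic, $Y'>0$, and $Y\to1$ as $x\to\infty$.
The height $y_0=Y(0)$ of the cusp is positive and does not decrease as $\Fr$ grows. Finally,
$$
Y(x)=y_0+\Big(\frac{9}{4\pi q_0\beta^2}\Big)^{1/3}|x|^{2/3}+o(|x|^{2/3})\quad\text{as}\quad x\to0,
$$
where $\beta$ is the value of $d\eta/d\sigma$ at $\sigma=\pi/2$, and $1-2\mu/\pi\le\beta\le1$.
\end{theorem}
\begin{proof}
For distinct $\omega_1,\omega_2\in\overline S$, the quotient $\big(z(\omega_2)-z(\omega_1)\big)/(\omega_2-\omega_1)$ is the mean value of $Z$
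over the segment joining them. By \eqref{3.10}, it has a positive real part. Hence $z(\omega)$ is one-to-one in $\overline S$.
Moreover, $\Re z$ strictly increases from $-\infty$ to $+\infty$ along every horizontal line, because $Z\to1$ at infinity.
Thus the image of $S$ is the domain between the real axis and the graph of a positive even function $Y$. By \eqref{2.4} and \eqref{3.8}, $Y'=\tan\eta>0$ for $x>0$.
The boundary conditions hold by the construction in Section~\ref{sec2.1}. The dependence of $y_0$ on $\Fr$ follows from Lemma~\ref{l-comp}.

The function $\Re\log E=-\log q$ is of class $C^1$ on the line $\rho=1$. By the local form of Privalov's theorem on conjugate functions,
$\theta$ is locally H\"older continuous. By \eqref{2.10}, so is $dq/dr$, and therefore $\log E$ is of class $C^1$ up to this line.
The Cauchy--Riemann equations and \eqref{2.10} give there
$$
\partial_\rho\Im\log E=\mu\,q^{-3}\cos\sigma\,\sin(\sigma+\theta).
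$$
Since $\sigma$ is analytic in $r$, Lewy's theorem shows that $q$ and $\theta$ are analytic on $\R$. As $dx/dr>0$ for $r\ne0$, the function $Y$ is analytic for $x\ne0$.

The bounds for $\beta$ follow from \eqref{3.8}, since $\eta=\pi/2$ at $\sigma=\pi/2$. Integrating \eqref{2.4} from $\pi/2$, we find that
$$
x\sim\frac{2\beta}{3\pi q_0}\Big(\frac\pi2-\sigma\Big)^3,\qquad y-y_0\sim\frac1{\pi q_0}\Big(\frac\pi2-\sigma\Big)^2\qquad\text{as}\quad\sigma\to\frac\pi2 .
$$
Elimination of $\sigma$ gives the last assertion.
\end{proof}

\subsection{Behaviour at infinity}\label{sec4.2}

We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{t-exp}
Let $\Fr>1$, and let $\kappa\in(0,\pi/2)$ be the root of the equation $\tan\kappa=\Fr^2\kappa$. Then $1-Y(x)\asymp e^{-\kappa x}$ as $x\to\infty$.
The function $\zeta$ belongs to $L^2$ if and only if $\Fr^2>4/\pi$, that is, $\alpha>2/\pi$.
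\end{theorem}
\begin{proof}
We use the variable $a=\log\tan\sigma$. By \eqref{2.14} and \eqref{2.15},
$$
\eta=\sigma+L(p\eta),\qquad\text{where}\quad Lf=\frac{2\mu}\pi\,k*f,\quad p=\frac{\cos^2\sigma\,\sin\eta}{q^3\eta}\in(0,1).
$$
Termwise integration of the series in \eqref{2.15} shows that, for $0\le\lambda<1$,
$$
Le^{\lambda a}=\varLambda(\lambda)\,e^{\lambda a},\qquad \varLambda(\lambda)=\mu\,\frac{\tan(\pi\lambda/2)}{\pi\lambda/2}.
$$
The function $\varLambda$ strictly increases, $\varLambda(0)=\mu<1$, and $\varLambda(\gamma)=1$ for $\gamma=2\kappa/\pi$.
We use the following comparison principle: if $f$ is bounded above and $f\le L(pf)$ wherever $f>0$, then $f\le0$.
Indeed, the positive part of $f$ satisfies $\sup f_+\le\mu\sup f_+$.

Take first $f=\eta-C_0e^{\gamma a}$ with $C_0=\pi^2/(2\mu)$. This function can be positive only for $a<0$.
We have $1-p\ge1/2$ on the positive half-line, $k(a)\ge\frac2\pi e^{-|a|}$, and $\sigma\le e^a$. Hence, for $a<0$,
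$$
f-L(pf)=\sigma-C_0L\big((1-p)e^{\gamma a}\big)\le e^a-C_0\,\frac{2\mu}{\pi^2}\,e^a=0 .
$$
Thus $\eta\le C_0e^{\gamma a}$. Since $q^3-1=\frac{6\mu}\pi\int_0^\sigma\sin\eta\cot s\,ds$, it follows that $1-p\le Ce^{\gamma a}$ for $a<0$.

Next, fix $\gamma<\gamma_1<\gamma_2<\min\{1,2\gamma\}$. Let $g=e^{\gamma a}+e^{\gamma_1a}$ for $a<0$ and $g=0$ for $a\ge0$.
Then $pg\ge e^{\gamma a}+e^{\gamma_1a}-Ce^{\gamma_2a}$ on $\R$. As $\varLambda(\gamma_1)>1$, there is $a_0<0$ such that $L(pg)\ge g$ for $a\le a_0$.
Choose $c>0$ so that $cg\le\eta$ for $a\ge a_0$. The comparison principle for $f=cg-\eta$ gives $\eta\ge cg$.

So $\eta\asymp\sigma^\gamma$ as $\sigma\to0$, and therefore $1-y\asymp q^3-1\asymp\sigma^\gamma$. By \eqref{2.4},
$dx/d\sigma=-\frac2{\pi\sigma}\big(1+O(\sigma^\gamma)\big)$, whence $\sigma\asymp e^{-\pi x/2}$. This proves the first assertion.
Finally, $\zeta\asymp\sigma^{\gamma-1}$ as $\sigma\to0$. Thus $\zeta\in L^2$ if and only if $\gamma>1/2$, which means that $\varLambda(1/2)=4\mu/\pi<1$.
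\end{proof}

At the critical Froude number, the decay is determined by the nonlinear terms. It can be read off from the identities of Lemma~\ref{l-id}.

\begin{theorem}\label{t-crit}
If $\Fr=1$, then $\zeta\notin L^2$ and
$$
1-Y(x)\sim\frac4{3x^2}\qquad\text{as}\quad x\to\infty .
$$
\end{theorem}
\begin{proof}
The function $d(r)=1-y(r)$ is positive and even, and it decreases for $r>0$. Primes denote derivatives with respect to $r$.
For $\mu=1$, we have $N(s)=(s-1)^3(s+3)/4$.

\smallskip\noindent\emph{Step~1. A lower bound for $d$.}
Let $B=k_0*d$. By \eqref{A.1} and \eqref{2.7}, $b=\chi/(1-B)$. Since $B\ge ce^{-\pi r}$ for $r>0$ and $B\to0$, we have $0<b-1\le CB$ for large $r$.
Hence $I\le CB^3$ by \eqref{3.4}. The function $k_0'$ has zero integral and $|k_0'|\le\pi k_0$. So the Cauchy--Schwarz inequality gives
$$
|B'(r)|\le\pi\int_\R k_0(s)\,\big|y(r+s)-\ell(b(r))\big|\,ds\le\pi I^{1/2}\le CB^{3/2}.
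$$
It follows that $B\ge cr^{-2}$ for large $r$. Since $B(2r)\le d(r)+e^{-\pi r}$, also $d\ge cr^{-2}$ for large $r$.

\smallskip\noindent\emph{Step~2. An upper bound for $d$.}
Identity \eqref{2.13} can be written as
$$
2q(1-\cos\eta)=N(q)+J+O(e^{-\pi r}).
$$
As $r\to\infty$, the left-hand side is equivalent to $(d')^2$, $N(q)\sim d^3$, and $e^{-\pi r}=o(d^3)$ by Step~1. Thus
\begin{equation}\label{4.1}
(d')^2=\big(1+o(1)\big)\,(d^3+J).
\end{equation}
As $J\ge0$, we get $(d^{-1/2})'\ge c$ for large $r$. Together with Step~1, this gives $d\asymp r^{-2}$.

\smallskip\noindent\emph{Step~3. An upper bound for $|d'|$.}
By \eqref{A.3}, we can fix $R\ge1$ such that $\int_\R s^2(1+|s|/R)^6k_1(s)\,ds\le3/4$.
For $\varepsilon>0$, put $w(r)=(R+|r|)^{-3}+\varepsilon$ and $\varTheta=\sup(|d'|/w)$. This number is finite because $|d'|\le1$.
Since $w(r+s)\le(1+|s|/R)^3w(r)$, we have $J\le\frac34\varTheta^2w^2$. By \eqref{4.1}, $(d')^2\le\frac65(d^3+J)$ outside a fixed bounded interval.
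Hence $(d')^2\le\big(C+\frac9{10}\varTheta^2\big)w^2$ on $\R$, where $C$ does not depend on $\varepsilon$. So $\varTheta^2\le10C$.
Letting $\varepsilon\to0$, we obtain $|d'|\le C(1+|r|)^{-3}$.

\smallskip\noindent\emph{Step~4. The limit.}
By Steps~2 and~3, $d(r+s)/d(r)\to1$ as $r\to\infty$, locally uniformly in $s$, and $d'(r+s)^2\le C(1+|s|)^6d(r)^3$.
In particular, the lower and upper limits $\nu_-$ and $\nu_+$ of $(d')^2/d^3$ at infinity are finite.
The mean value theorem, Fatou's lemma with the above majorant, and \eqref{A.3} show that the lower and upper limits of $J/d^3$ lie in
$[\frac23\nu_-,\frac23\nu_+]$. By \eqref{4.1},
$$
1+\frac23\,\nu_-\le\nu_-\le\nu_+\le1+\frac23\,\nu_+ .
$$
Hence $\nu_-=\nu_+=3$. Thus $(d^{-1/2})'\to\sqrt3/2$ and $d\sim4/(3r^2)$. Since $dx/dr\to1$, the asymptotics of $Y$ follows.

Finally, $\int_0^\sigma\zeta\,ds=3\log q\asymp d\asymp|\log\sigma|^{-2}$ as $\sigma\to0$. For $\zeta\in L^2$, this integral would be $O(\sigma^{1/2})$.
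\end{proof}

\appendix

\section*{Appendix}
\refstepcounter{section}

Here we derive the standard formulas for the strip $S$ that were used above.

\begin{lemma}\label{l-app}
Let $P\in C^1(\overline S)$ be bounded and harmonic in $S$, with $P(r)=0$ and $P(r+i)=f(r)$ for $r\in\R$. Then
\begin{equation}\label{A.1}
\partial_\rho P(r)=\int_\R k_0(s)\,f(r+s)\,ds .
\end{equation}
If, for a given $r$, $f(r+s)-f(r)=O(s^2)$ as $s\to0$, then
\begin{equation}\label{A.2}
\partial_\rho P(r+i)=f(r)-\int_\R k_1(s)\big(f(r+s)-f(r)\big)\,ds .
\end{equation}
Moreover, with $\xi(s)=\frac2\pi\log\cosh\frac{\pi s}2$,
\begin{equation}\label{A.3}
\int_\R k_0\,ds=1,\quad \int_\R s^2k_1\,ds=\frac23,\quad \int_\R\xi k_1\,ds=\frac{2\log2}\pi,\quad \int_\R\xi\,(k_0+k_1)\,ds=\frac2\pi .
\end{equation}
\end{lemma}
\begin{proof}
The Poisson formula for the strip reads
$$
P(r+i\rho)=\frac12\int_\R\frac{\sin\pi\rho}{\cosh\pi s+\cos\pi\rho}\,f(r+s)\,ds .
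$$
Dividing by $\rho$ and letting $\rho\to0$, we get \eqref{A.1}. To prove \eqref{A.2}, fix $r$, apply the same formula to $P-f(r)\rho$, divide by $1-\rho$
and let $\rho\to1$. The passage to the limit is justified by the inequality $\cosh\pi s+\cos\pi\rho\ge2\sinh^2(\pi s/2)$.

The second integral in \eqref{A.3} reduces to $\int_\R u^2\sinh^{-2}u\,du=\pi^2/3$. In the others, put $u=\tanh(\pi s/2)$.
Then $k_0\,ds=du/2$, $k_1\,ds=du/(2u^2)$ and $\pi\xi=-\log(1-u^2)$. It remains to note that
$$
-\int_0^1\frac{\log(1-u^2)}{u^2}\,du=2\log2,\qquad -\int_0^1\log(1-u^2)\,du=2-2\log2 .
$$
\end{proof}

\end{document}
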